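\documentclass{amsart}
\usepackage{amssymb,colonequals,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}

\theoremstyle{remark}
\newtheorem{question}[equation]{Question}

\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\lotimes}{\otimes^{\operatorname{L}}}
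\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Freeness over group algebras]{A freeness criterion for complexes\\ over group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brochard, Iyengar, and Khare ask whether the zeroth homology of a short complex with a derived action of a local ring is free over that ring, and they prove this when the closed fiber is a complete intersection. We remove the hypothesis on the fiber for the base rings of the Taylor--Wiles method, the group algebras of finite abelian $\ell$-groups. In defect one every such group is allowed. In defect $p$ the orders of its cyclic factors must reach an explicit bound that depends only on $p$ and $\ell$. With a slightly larger bound, an action on homology suffices.
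\end{abstract}

\maketitle

\section{Introduction}

The method of Calegari and Geraghty \cite{CG}, as formulated in \cite{KT}, proves that a homology module is free over a deformation ring. Its input is an infinite sequence of complexes of bounded rank over group algebras $\mcO[\Delta]$, with the cyclic factors of $\Delta$ growing without bound. These are patched to a complex over a regular ring, where the acyclicity lemma and the Auslander--Buchsbaum formula apply. In order to replace the sequence by one of its members, Brochard, Iyengar, and Khare raise the following question in \cite{BIK}. The integer $p$ in it is called the \emph{defect}.

\begin{question}
\label{qu:main}
Let $A\to B$ be a map of commutative noetherian local rings, and let
\[
F\colon 0\longrightarrow F_p\longrightarrow\cdots\longrightarrow F_0\longrightarrow 0
\]
be a complex of finite free $A$-modules with $\hh_0(F)\ne0$. Suppose that $F$ carries a \emph{derived action} of $B$, meaning a map of $A$-algebras $B\to\End_{\dcat A}(F)$, and that
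\[
p\le \edim A-\edim B\,.
\]
Must $\hh_0(F)$ be free over $B$?
\end{question}

The case $p=0$ is de Smit's conjecture, proved by Brochard \cite{Br17}. The answer is also positive when $A$ is regular \cite{CG}, and when $F$ is quasi-isomorphic to a complex of $B$-modules \cite{BIK23,BIK}. For general derived actions, the main result of \cite{BIK}, Theorem~1.3 there, gives a positive answer when the fiber $B/\fm_AB$ is a complete intersection. The same hypothesis appears in the criterion for balanced modules in \cite{Br23}; see \cite{Iy} for a survey. In arithmetic applications, however, $B$ is the ring one wants to understand, whereas $A$ is a group algebra that one chooses.

Our main result concerns these base rings, and assumes nothing about $B$ beyond a bound on its number of generators.

\begin{theorem}
\label{th:main}
Let $\mcO$ be a noetherian local ring whose residue field $k$ has characteristic $\ell>0$. Let $\Delta$ be a product of $n$ nontrivial cyclic $\ell$-groups, and set $A\colonequals\mcO[\Delta]$. Let $F$ be a complex of finite free $A$-modules in degrees $0,\dots,p$ with $\hh_0(F)\ne0$, and let $B$ be a noetherian local $A$-algebra such that
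\[
1\le p\le n-\edim(k\otimes_{\mcO}B)\,.
\]
Write $q$ for the least power of $\ell$ that is greater than $p$. The $B$-module $\hh_0(F)$ is free under any one of the following conditions:
\begin{enumerate}[\quad\rm(1)]
\item $F$ has a derived action of $B$, and $p=1$.
\item $F$ has a derived action of $B$, and each factor of $\Delta$ has order at least $q^{2p}$.
\item The $A$-module structures on $\hh_0(F)$, and on $\hh_i(k\otimes_{\mcO}F)$ for $i\ge1$, extend to $B$-module structures, and each factor of $\Delta$ has order at least $q^{2p+2}$.
\end{enumerate}
\end{theorem}

The numerical hypothesis is the inequality of Question~\ref{qu:main} taken modulo $\fm_{\mcO}$, which is the form in which Galois cohomology supplies it. The two inequalities agree when $\mcO$ is a field, or a discrete valuation ring whose uniformizer is not in $\fm_B^2$.

In defect one there is thus no condition on $\Delta$. In higher defect the condition does not involve $n$, the embedding dimension of $B$, or the ranks of the $F_i$. For example, when $\ell>p$ all the groups $(\mathbb Z/\ell^{2p})^n$ are covered by (2). Every artinian local $k$-algebra with residue field $k$ occurs as the fiber $B/\fm_AB$ in the theorem; see Example~\ref{ex:model}. Part (3) has no analogue over arbitrary base rings, by \cite[Example~2.2]{BIK}. The theorem is proved in Section~\ref{se:truncated}, for all rings $A$ that have a suitable truncated polynomial ring as a quotient.

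Part (1) rests on the following result, proved in Section~\ref{se:defect-one}, which holds in any characteristic.

\begin{theorem}
\label{th:intro-one}
Question~\ref{qu:main} has a positive answer when $p=1$ and there is an ideal $\fa$ of $A$ for which the map $A/\fa\to B/\fa B$ is not injective.
\end{theorem}

The proofs have two parts. In Section~\ref{se:coherent} we show that $\hh_0(F)$ is free once the higher homotopies missing from a derived action can be supplied on $k\otimes_AF$. The obstructions to supplying them lie in the positive homology of $\End_A(F)$, and this is seldom zero. In Section~\ref{se:truncated} we show that they vanish after base change to explicit quotients of $A$. This step replaces the acyclicity lemma. It uses a property of the Frobenius map on Koszul complexes, proved in Appendix~\ref{se:appendix}, and that property is the reason the bounds do not depend on $n$.

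We do not know whether any condition on $\Delta$ is needed when $p\ge2$, and we do not claim that the exponents in (2) and (3) are optimal. Nor do we answer Question~\ref{qu:main} for arbitrary rings $A$.

\section{Preliminaries}
\label{se:preliminaries}

Apart from dg algebras, simplicial rings, and endomorphism rings, all rings are commutative and noetherian. Maps between local rings are assumed to be local. Complexes are graded homologically, $\Sigma$ is the suspension, and $\tau_{\geqslant i}$ and $\tau_{\leqslant i}$ are the soft truncations. We often use the following fact: in a derived category there is no nonzero morphism from a complex with homology in degrees $>i$ to one with homology in degrees $\le i$.

For a sequence $\bs x=x_1,\dots,x_n$ we set $\bs x^a\colonequals x_1^a,\dots,x_n^a$, and write $K(\bs x;G)$ for the Koszul complex with coefficients in a module or complex $G$. For $a\ge b$ the \emph{transition map} $K(\bs x^a;G)\to K(\bs x^b;G)$ is given on the exterior variables by $e_i\mapsto x_i^{a-b}e_i$.

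In this section $A$ is a local ring with residue field $k$, and $F$ is a complex of finite free $A$-modules in degrees $0,\dots,p$. Quotient rings of $A$ are understood to be nonzero.

\subsection*{Base change}
For a quotient ring $A'$ of $A$, the dg algebra $A'\otimes_A\End_A(F)$ is the endomorphism dg algebra of $A'\otimes_AF$, and
\begin{equation}
\label{eq:end}
\hh_j(A'\otimes_A\End_A(F))=\Hom_{\dcat A}(\Sigma^jF,A'\otimes_AF)\,.
\end{equation}
For $j=0$ this is the ring $\End_{\dcat{A'}}(A'\otimes_AF)$. A derived action of $B$ on $F$ therefore induces one of $A'\otimes_AB$ on $A'\otimes_AF$.

\begin{definition}
\label{de:null}
A surjection $A'\to A''$ of quotient rings of $A$ is \emph{$F$-null} if the composite
\[
\tau_{\geqslant1}(A'\otimes_AF)\longrightarrow A'\otimes_AF\longrightarrow A''\otimes_AF
\]
is zero in $\dcat A$.
\end{definition}

\begin{chunk}
\label{ch:null}
An equivalent condition is that every morphism $X\to A'\otimes_AF$, where $X$ has homology only in positive degrees, becomes zero in $A''\otimes_AF$. Hence a composite of surjections is $F$-null as soon as one of them is. Taking $X=\Sigma^jA$ and $X=\Sigma^jF$ shows that an $F$-null map induces zero on
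\[
\hh_j(-\otimes_AF)\quad\text{and on}\quad \hh_j(-\otimes_A\End_A(F))\qquad\text{for all }j\ge1\,.
\]
\end{chunk}

\subsection*{Ascent of freeness}
The next lemma lets us work over an artinian quotient of $A$.

\begin{lemma}
\label{le:ascent}
Let $B$ be a local $A$-algebra, and suppose that the $A$-module structure on $M\colonequals\hh_0(F)$ extends to a $B$-module structure. Let $A'$ be a quotient ring of $A$. If $A'\otimes_AM$ is free over $A'\otimes_AB$ and the map $\hh_1(A'\otimes_AF)\to\hh_1(k\otimes_AF)$ is zero, then $M$ is free over $B$.
\end{lemma}

\begin{proof}
A prime denotes base change to $A'$. For any complex $G$ of free $A$-modules in non-negative degrees, the triangle $\tau_{\geqslant1}G'\to G'\to\hh_0(G)'\to$ yields an exact sequence
\[
k\otimes_A\hh_1(G')\longrightarrow\hh_1(k\otimes_AG)\longrightarrow\Tor_1^{A'}(k,\hh_0(G)')\longrightarrow0\,.
\]
Applied to a free resolution of an $A$-module $N$, it shows that the natural map $\Tor_1^A(k,N)\to\Tor_1^{A'}(k,N')$ is onto. Applied to $F$, over $A$ and over $A'$, it shows that in
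\[
\hh_1(k\otimes_AF)\longrightarrow\Tor_1^A(k,M)\longrightarrow\Tor_1^{A'}(k,M')
\]
the first map is onto and the composite is bijective. So the second map is bijective.

Lift a basis of $M'$ over $B'$ to obtain a surjection $\pi\colon B^r\to M$. Since $\pi'$ is bijective, the two observations above imply that $\Tor_1^A(k,\pi)$ is onto. As $k\otimes_A\pi$ is bijective, we get $k\otimes_A\ker\pi=0$. The $B$-module $\ker\pi$ is finitely generated, so it is zero.
\end{proof}

\section{The case of a coherent action}
\label{se:coherent}

The purpose of this section is to establish the following criterion.

\begin{theorem}
\label{th:criterion}
In the situation of Question~\ref{qu:main}, suppose that $A$ is artinian and that there are surjections of local rings $A=A_0\to A_1\to\cdots\to A_p$ such that the map
\[
\hh_j(A_{j-1}\otimes_A\End_A(F))\longrightarrow\hh_j(A_j\otimes_A\End_A(F))
\]
is zero for $1\le j\le p$. Then $\hh_0(F)$ is free over $B$, and $p=\edim A-\edim B$.
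\end{theorem}

We first fix notation and prove two lemmas. A dg module over a dg algebra $R$ is called \emph{perfect} if it lies in the thick subcategory of $\dcat R$ generated by $R$. Recall that a quasi-isomorphism of dg algebras induces an equivalence of derived categories that preserves homology and the free module of rank one.

\begin{chunk}
\label{ch:setup}
We may assume that the differential $d$ of $F$ has entries in $\fm_A$. Then
\[
V\colonequals k\otimes_AF
\]
has zero differential. The image of $B$ in $\End_{\dcat A}(F)$ has finite length, so the derived action extends to the completion of $B$. If $\hh_0(F)$ is free over the completion, then that ring is artinian and equals $B$. We may thus assume that $B$ is complete.

Set $n\colonequals\edim A$ and $m\colonequals\edim B$. Choose a surjection $P\to A$ from a regular local ring of dimension $n$, and a regular system of parameters $\bs x=x_1,\dots,x_n$ of $P$. By \cite[Theorem~1.1]{AFH}, the map $P\to B$ factors as a flat local map with regular closed fiber followed by a surjection. The intermediate ring is regular. Dividing it by part of a regular system of parameters gives a factorization $P\to Q\to B$ in which $Q$ is regular of dimension $m$ and $Q\to B$ is onto.

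By adjoining free variables to kill cycles, choose a quasi-isomorphism $E\to Q$ of dg $P$-algebras, where $E$ is a free associative $P$-algebra on a set of generators of non-negative degrees. Let $E^{(j)}$ be the dg subalgebra generated by the generators of degree at most $j$. It contains every element of $E$ of degree at most $j$.
\end{chunk}

\begin{lemma}
\label{le:extend}
There is a map of dg $P$-algebras $\rho\colon E^{(1)}\to\End_A(F)$ that induces the given action of $Q=\hh_0(E^{(1)})$, and such that the resulting action of $E^{(1)}$ on $V$ extends to a dg $E$-module structure.
\end{lemma}

\begin{proof}
Send each generator of degree $0$ to a chain map representing its action on $F$. If $y$ is a generator of degree $1$, then $\partial y$ maps to zero in $Q$. Hence $\rho(\partial y)$ is null-homotopic, and we let $\rho(y)$ be a null-homotopy. This defines $\rho$.

Let $1\le j\le p$, and suppose that the base change of $\rho$ to $A_{j-1}$ has been extended to $E^{(j)}$. For a generator $y$ of degree $j+1$, the image of $\partial y$ is a cycle of degree $j$ in $A_{j-1}\otimes_A\End_A(F)$. By hypothesis it becomes a boundary over $A_j$. So after base change to $A_j$ the map extends to $E^{(j+1)}$.

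After $p$ steps, and base change to $k$, we have a map $E^{(p+1)}\to\End_k(V)$. Its target is zero in degrees $>p$, so the remaining generators can be sent to zero.
\end{proof}

The morphism $\chi$ in the next proof is a version of the cohomology operators of \cite{Ei}. The idea that their nilpotence detects finite projective dimension is familiar from the theory of complete intersections; see \cite{AB}.

\begin{lemma}
\label{le:perfect}
The dg module $V$ is perfect over $k\otimes_PE$.
\end{lemma}

\begin{proof}
Set $P_i\colonequals P/(x_1,\dots,x_i)$. We show by induction on $i$ that $V$ is perfect over $P_i\otimes_PE$. For $i=0$ this holds because $E$ is quasi-isomorphic to the regular ring $Q$, and $\hh_*(V)$ has finite length.

Let $i\ge1$. The ring $S\colonequals P/(x_j\mid j\ne i)$ is a discrete valuation ring with uniformizer $x\colonequals x_i$. As the kernel of $P\to A$ lies in $\fm_P^2$, the ring $S/(x^2)$ is a quotient of $A$. Lift $S/(x^2)\otimes_AF$ to a graded free $S$-module $\wt V$, and lift its differential to an endomorphism $\wt d$ of degree $-1$. Then $\wt d$ is divisible by $x$. Define a map of graded $P$-algebras
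\[
\wt\rho\colon E\longrightarrow\End_S(\wt V)
\]
by sending each generator $y$ of degree $\le1$ to a lift of $S/(x^2)\otimes_A\rho(y)$, and each other generator to a lift of its action on $V$. Modulo $x$ this is a map of dg algebras. So for homogeneous $e\in E$ there is an endomorphism $\delta(e)$ of degree $|e|-1$ with
\[
x\,\delta(e)=\wt\rho(\partial e)-\wt d\,\wt\rho(e)+(-1)^{|e|}\wt\rho(e)\,\wt d\,.
\]
On $E^{(1)}$ the map $\wt\rho$ is a map of dg algebras even modulo $x^2$. Therefore
\begin{equation}
\label{eq:delta}
\delta(e)\equiv0\pmod x\qquad\text{whenever }|e|\le1\,.
\end{equation}

Let $U=\wt V\oplus\partial\wt V$ be the dg $E$-module freely generated by the graded $E$-module $\wt V$. Thus $\partial\wt V$ is a copy of $\Sigma^{-1}\wt V$, the differential sends $v$ to $\partial v$, and
\[
e\cdot\partial v=(-1)^{|e|}\big(\partial(ev)-(\partial e)v\big)\,.
\]
The complex $U$ is acyclic, and $\wt V\to V$ extends to a surjection $U\to V$ of dg modules. Its kernel $Z=x\wt V\oplus\partial\wt V$ is therefore isomorphic to $\Sigma^{-1}V$ in $\dcat{P_{i-1}\otimes_PE}$, and so it is perfect there. The element $x$ is a nonzerodivisor on $Z$ and on $P_{i-1}\otimes_PE$. Hence $C\colonequals Z/xZ$ is the derived base change of $Z$ to $P_i\otimes_PE$, and it is perfect over that dg algebra.

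For $v\in\wt V$ set $v'\colonequals\partial v-\wt dv$ and $v''\colonequals xv$. As an $S$-module, $Z$ is the direct sum of the images of the injective maps $v\mapsto v'$ and $v\mapsto v''$. A direct computation gives
\begin{align*}
e\cdot v''&=(ev)''\,, & e\cdot v'&=(-1)^{|e|}\big((ev)'-(\delta(e)v)''\big)\,,\\
\partial(v'')&=xv'+(\wt dv)''\,, & \partial(v')&=-(\wt dv)'-(x^{-1}\wt d^{\,2}v)''\,.
\end{align*}
So $C$ has zero differential, and there is an exact sequence of dg modules
\[
0\longrightarrow V\longrightarrow C\longrightarrow\Sigma^{-1}V\longrightarrow0
\]
in which the submodule consists of the classes $v''$. Let $\chi\colon V\to\Sigma^2V$ be the corresponding morphism in $\dcat{P_i\otimes_PE}$. Its cone is a suspension of $C$.

By \eqref{eq:delta}, each $\delta(e)$ maps $V_{\geqslant j}$ into $V_{\geqslant j+1}$. Hence $(V_{\geqslant j+1})''\oplus(V_{\geqslant j})'$ is a dg submodule of $C$. It follows that the restriction of $\chi$ to $V_{\geqslant j}$ factors through $\Sigma^2V_{\geqslant j+1}$. As $V_{\geqslant p+1}=0$, we get $\chi^{p+1}=0$. A suspension of $V$ is thus a direct summand of the cone of $\chi^{p+1}$. That cone is perfect, by the octahedral axiom, and therefore so is $V$.
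\end{proof}

The last step is close in spirit to the proof of \cite[Theorem~4.1]{BIK}.

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Set $K\colonequals K(\bs x;Q)$. There are quasi-isomorphisms of dg algebras
\[
k\otimes_PE\xleftarrow{\ \simeq\ }K(\bs x;P)\otimes_PE\xrightarrow{\ \simeq\ }K\,.
\]
By Lemma~\ref{le:perfect}, the dg module $V$ corresponds to a perfect dg $K$-module. Let $W$ be its minimal semifree resolution, so that $\partial W\subseteq(\fm_Q+K_{\geqslant1})W$. It has a finite basis over $K$, lying in non-negative degrees. Let $w$ be a basis element of the largest degree, say $c$, and write $k_Q$ for the residue field of $Q$.

The element $e_1\cdots e_nw$ is a nonzero cycle in $k_Q\otimes_QW$, and this complex is zero in degrees above $n+c$. Hence $\Tor^Q_{n+c}(k_Q,W)\ne0$. On the other hand, $W$ has no homology above degree $p$, and $Q$ has global dimension $m$. Therefore
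\[
n+c\le p+m\le n\,.
\]
We conclude that $c=0$ and $p=n-m$. Thus $W\cong K^r$ for some $r\ge1$.

It follows that there are elements $v_1,\dots,v_r\in V_0$ that define a quasi-isomorphism $(k\otimes_PE)^r\to V$. Lifting them to $F_0$, and using $\rho$, gives a chain map
\[
\alpha\colon(A\otimes_PE^{(1)})^r\longrightarrow F\,.
\]
Since $E^{(1)}$ and $E$ agree in degrees $\le1$, the map $k\otimes_A\alpha$ is bijective on $\hh_0$ and surjective on $\hh_1$. So the cone $G$ of $\alpha$, which is a complex of free $A$-modules, satisfies $\hh_i(k\otimes_AG)=0$ for $i\le1$. By induction on length, the same holds with any module of finite length in place of $k$, and in particular with $A$. Hence $\alpha$ induces an isomorphism of $Q$-modules
\[
(A\otimes_PQ)^r\cong\hh_0(F)\,.
\]
The ring $A\otimes_PQ$ acts on the right-hand side through its quotient $B$. So $B=A\otimes_PQ$, and $\hh_0(F)$ is free over $B$.
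\end{proof}

\section{The case of defect one}
\label{se:defect-one}

When $p=1$, Theorem~\ref{th:criterion} asks for a single base change. This section shows that one relation in $B$ is enough to provide it.

\begin{proof}[Proof of Theorem~\ref{th:intro-one}]
Choose $a\in A\setminus\fa$ whose image in $B$ lies in $\fa B$. By Krull's intersection theorem there is an integer $N\ge2$ with $a\notin\fa+\fm_A^N$. Set
\[
A_0\colonequals A/\fm_A^N\quad\text{and}\quad A'\colonequals A/(\fa+\fm_A^N)\,.
\]
Since $\hh_1(A'\otimes_AF)$ is a module over $A'\otimes_AB$, it is annihilated by $a$. It is a submodule of the free $A'$-module $A'\otimes_AF_1$, and $a\ne0$ in $A'$. So it contains no basis element, that is to say,
\[
\hh_1(A'\otimes_AF)\subseteq\fm_A(A'\otimes_AF_1)\,.
\]
The complex $\tau_{\geqslant1}(A'\otimes_AF)$ is this submodule, placed in degree one. Thus $A'\to k$ is $F$-null, and hence so is $A_0\to k$.

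As $N\ge2$, passing to $A_0$ preserves the inequality in Question~\ref{qu:main}. By \ref{ch:null} and Theorem~\ref{th:criterion}, the module $A_0\otimes_A\hh_0(F)$ is free over $A_0\otimes_AB$. Now apply Lemma~\ref{le:ascent}.
\end{proof}

In characteristic $\ell$ the required relation comes from Appendix~\ref{se:appendix}.

\begin{corollary}
\label{co:defect-one}
Let $A$ be a local ring that has a quotient $A'\cong k[x_1,\dots,x_n]/(\bs x^\ell)$, where $k$ is a field of characteristic $\ell>0$. Let $B$ be a local $A$-algebra with $\edim(A'\otimes_AB)<n$. If a complex $F_1\to F_0$ of finite free $A$-modules has a derived action of $B$, then its cokernel is free over $B$.
\end{corollary}

\begin{proof}
We may assume that the cokernel is nonzero. Set $B'\colonequals A'\otimes_AB$. The kernel of $\fm_B/\fm_B^2\to\fm_{B'}/\fm_{B'}^2$ is spanned by the image of the kernel of $\fm_A/\fm_A^2\to\fm_{A'}/\fm_{A'}^2$. Hence
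\[
\edim A-\edim B\ge n-\edim B'\ge1\,.
\]
By Corollary~\ref{co:socle}, the nonzero element $(x_1\cdots x_n)^{\ell-1}$ of $A'$ maps to zero in $B'$. So Theorem~\ref{th:intro-one} applies.
\end{proof}

\section{The case of a truncated polynomial ring}
\label{se:truncated}

This section contains the proof of the following theorem. The group algebra over $k$ of a product of cyclic $\ell$-groups of orders $N_1,\dots,N_n$ is the ring $\ov A$ below, so Theorem~\ref{th:main} is a special case.

\begin{theorem}
\label{th:general}
Let $A$ be a local ring that has a quotient
\[
\ov A\cong k[x_1,\dots,x_n]/(x_1^{N_1},\dots,x_n^{N_n})\,,
\]
where $k$ is a field of characteristic $\ell>0$, and set $N\colonequals\min_iN_i$. Let $F$ be a complex of finite free $A$-modules in degrees $0,\dots,p$ with $\hh_0(F)\ne0$, and let $B$ be a local $A$-algebra with
\[
1\le p\le n-\edim(\ov A\otimes_AB)\,.
\]
Let $q$ be a power of $\ell$ with $q>p$. The $B$-module $\hh_0(F)$ is free under any one of the following conditions:
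\begin{enumerate}[\quad\rm(1)]
\item $F$ has a derived action of $B$, $p=1$, and $N\ge\ell$.
\item $F$ has a derived action of $B$, and $N\ge q^{2p}$.
\item The $A$-module structures on $\hh_0(F)$, and on $\hh_i(\ov A\otimes_AF)$ for $i\ge1$, extend to $B$-module structures, and $N\ge q^{2p+2}$.
\end{enumerate}
\end{theorem}

The main work is to construct $F$-null maps. Until the proof of the theorem, we keep its notation, assume that $A=\ov A$, and impose none of (1)--(3). For $1\le t\le N$ we abbreviate $A/(\bs x^t)$ to $A/\bs x^t$, and $(A/\bs x^t)\otimes_AF$ to $F/\bs x^t$. Thus $A/\bs x=k$.

\begin{proposition}
\label{pr:null}
Suppose that the $A$-module structure on each $\hh_i(F)$ extends to a $B$-module structure. Let $s\ge1$ be an integer with $(q^p+1)s\le N$. Then the following maps are $F$-null:
\begin{enumerate}[\quad\rm(1)]
\item $A\to A/\bs x^s$;
\item $A/\bs x^{qb}\to A/\bs x^b$, for each $b\ge1$ with $qb\le s$.
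\end{enumerate}
\end{proposition}

We deduce this from two lemmas. The first one realizes the maps in question inside transition maps of Koszul complexes. For $1\le b\le t\le N$ consider the chain map
\[
\iota_b\colon\Sigma^n(A/\bs x^b)\longrightarrow K(\bs x^b;A/\bs x^t)\,,\qquad1\longmapsto(x_1\cdots x_n)^{t-b}e_1\cdots e_n\,.
\]
For $b\le a\le t$, composing $\iota_a$ with the transition map gives the same result as composing the surjection $A/\bs x^a\to A/\bs x^b$ with $\iota_b$.

\begin{lemma}
\label{le:split}
If $t+b\le N$, then $\iota_b$ has a left inverse in $\dcat A$.
\end{lemma}

\begin{proof}
The map $\iota_b$ is the tensor product over $k$ of the corresponding maps in one variable. So it is enough to treat $n=1$, by a construction with chain maps. Consider the complex of $A$-modules
\[
K'\colon\quad A/x^t\oplus A/x^b\longrightarrow A/x^{t+b}\,,\qquad(u,v)\longmapsto x^bu-x^tv\,,
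\]
in degrees $1$ and $0$. The map $(u,v)\mapsto u$ and the surjection $A/x^{t+b}\to A/x^t$ define a surjective chain map $K'\to K(x^b;A/x^t)$. Its kernel is given by an isomorphism $A/x^b\to x^tA/x^{t+b}A$, so it is a quasi-isomorphism. The map $\iota_b$ lifts to $K'$ as $v\mapsto(x^{t-b}v,v)$. The chain map $K'\to\Sigma(A/x^b)$ given by $(u,v)\mapsto v$ is left inverse to this lift.
\end{proof}

Call a complex \emph{admissible} if it is a complex of modules over an artinian quotient of $B$ and has no homology in degrees above $p$. Define classes of objects $\mcC_r$ in $\dcat A$ as follows. The class $\mcC_0$ consists of the complexes with no homology in positive degrees. For $r\ge1$, the class $\mcC_r$ consists of the direct summands of those $G$ that fit into an exact triangle
\begin{equation}
\label{eq:layer}
Y\longrightarrow G\longrightarrow G'\longrightarrow\qquad\text{with $Y$ admissible and $G'\in\mcC_{r-1}$.}
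\end{equation}
The induction in the next proof is the usual argument for the ghost lemma.

\begin{lemma}
\label{le:layers}
If $F/\bs x^t$ is in $\mcC_r$, and $b\ge1$ satisfies $q^rb\le t$ and $t+b\le N$, then the map $A/\bs x^{q^rb}\to A/\bs x^b$ is $F$-null.
\end{lemma}

\begin{proof}
Let $X$ be a complex with homology only in degrees $>n$. We claim that for all $G\in\mcC_r$ and all $b\ge1$, the transition map induces the zero map
\[
\Hom_{\dcat A}(X,K(\bs x^{q^rb};G))\longrightarrow\Hom_{\dcat A}(X,K(\bs x^b;G))\,.
\]
For $r=0$ both groups are zero, because $K(\bs x^b;G)$ has no homology above degree $n$.

Let $r\ge1$. The claim passes to direct summands, so we may assume that there is a triangle \eqref{eq:layer}. Take a morphism $X\to K(\bs x^{q^rb};G)$. By induction, applied with $qb$ in place of $b$, it becomes zero in $K(\bs x^{qb};G')$. Its image in $K(\bs x^{qb};G)$ therefore lifts to a morphism $X\to K(\bs x^{qb};Y)$.

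Let $B'$ be an artinian quotient of $B$ over which $Y$ is defined. Then $p\le n-\edim B'$. Proposition~\ref{pr:frobenius}, applied to the image of $\bs x^b$ in $B'$, shows that the transition map factors up to homotopy as
\[
K(\bs x^{qb};Y)\longrightarrow T\otimes_{B'}Y\longrightarrow K(\bs x^b;Y)\,,
\]
where $T$ is a complex of free $B'$-modules in degrees $0,\dots,n-p$. The middle term has no homology above degree $n$, so every morphism from $X$ to it is zero. This proves the claim.

Now set $a\colonequals q^rb$, and take $G=F/\bs x^t$ and $X=\Sigma^n\tau_{\geqslant1}(F/\bs x^a)$. The composite
\[
X\longrightarrow\Sigma^n(F/\bs x^a)\longrightarrow\Sigma^n(F/\bs x^b)\xrightarrow{\ \iota_b\otimes F\ }K(\bs x^b;G)
\]
factors through the transition map $K(\bs x^a;G)\to K(\bs x^b;G)$, so it is zero by the claim. Its last arrow has a left inverse, by Lemma~\ref{le:split}. Hence $X\to\Sigma^n(F/\bs x^b)$ is zero.
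\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:null}]
Each $\hh_i(F)$ has finite length, so it is a module over an artinian quotient of $B$.

(1) Set $t\colonequals q^ps$. The ring $A$ is self-injective, and $\Hom_A(A/\bs x^t,A)\cong A/\bs x^t$. Hence
\[
F/\bs x^t\simeq\RHom_A(A/\bs x^t,F)\,.
\]
Set $G^j\colonequals\RHom_A(A/\bs x^t,\tau_{\leqslant j}F)$. Then $G^0$ is in $\mcC_0$. If $U$ is a free resolution of $A/\bs x^t$, then for $1\le j\le p$ there is an exact triangle
\[
\Sigma^j\Hom_A(U,\hh_j(F))\longrightarrow G^j\longrightarrow G^{j-1}\longrightarrow
\]
whose first term is admissible. Thus $F/\bs x^t\simeq G^p$ is in $\mcC_p$. Since $t+s\le N$, Lemma~\ref{le:layers} shows that $A/\bs x^t\to A/\bs x^s$ is $F$-null. Therefore so is $A\to A/\bs x^s$.

(2) Set $M\colonequals\hh_0(F)$. By (1), the surjection $F\to F/\bs x^s$ factors in $\dcat A$ as
\begin{equation}
\label{eq:nu}
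F\xrightarrow{\ \varepsilon\ }M\xrightarrow{\ \nu\ }F/\bs x^s\,,
\end{equation}
where $\varepsilon$ is the canonical map. By adjunction, $\nu$ gives a morphism $(A/\bs x^s)\lotimes_AM\to F/\bs x^s$, and this is left inverse to $(A/\bs x^s)\lotimes_A\varepsilon$. As $F/\bs x^s$ has no homology above degree $p$, it is then a direct summand of
\[
\tau_{\leqslant p}(U'\otimes_AM)\,,
\]
where $U'$ is a free resolution of $A/\bs x^s$. This complex is admissible, so $F/\bs x^s$ is in $\mcC_1$. Since $s+b\le2s\le N$, Lemma~\ref{le:layers} applies with $t=s$ and $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Case (1) is Corollary~\ref{co:defect-one}, with $A'=\ov A/\bs x^\ell$.

In cases (2) and (3), each $\hh_i(\ov A\otimes_AF)$ is a module over $\ov A\otimes_AB$. Proposition~\ref{pr:null} with $s=1$ shows that $\hh_1(\ov A\otimes_AF)\to\hh_1(k\otimes_AF)$ is zero. By Lemma~\ref{le:ascent} we may therefore assume that $A=\ov A$.

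(2) Apply Proposition~\ref{pr:null} with $s=q^{p-1}$, which is possible because $(q^p+1)q^{p-1}\le q^{2p}$. It shows that each of the $p$ maps in the chain
\[
A\longrightarrow A/\bs x^{q^{p-1}}\longrightarrow\cdots\longrightarrow A/\bs x=k
\]
is $F$-null. By \ref{ch:null}, Theorem~\ref{th:criterion} applies.

(3) Apply Proposition~\ref{pr:null} with $s=q^{p+1}$, and set $u\colonequals q^p$ and $M\colonequals\hh_0(F)$. We first construct a derived action of $B$ on $F/\bs x^u$. Consider the maps of $A$-algebras
\[
\End_A(M/\bs x^sM)\xleftarrow{\ \hh_0\ }\End_{\dcat{A/\bs x^s}}(F/\bs x^s)\xrightarrow{\ \beta\ }\End_{\dcat{A/\bs x^u}}(F/\bs x^u)\,,
\]
where $\beta$ is base change. By \eqref{eq:end}, the middle term is $\Hom_{\dcat A}(F,F/\bs x^s)$.

For $z\in B$, and with the notation of \eqref{eq:nu}, the morphism $\nu z\varepsilon$ induces multiplication by $z$ on $M/\bs x^sM$. So the image of $\hh_0$ contains the image of $B$. An element of the kernel of $\hh_0$ factors through $\tau_{\geqslant1}(F/\bs x^s)$. Since $A/\bs x^s\to A/\bs x^u$ is $F$-null, such an element is in the kernel of $\beta$. Thus $\beta$ induces a derived action of $B/\bs x^uB$ on $F/\bs x^u$, which gives the original action on $M/\bs x^uM$.

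Each of the $p$ maps in the chain
\[
A/\bs x^u=A/\bs x^{q^p}\longrightarrow A/\bs x^{q^{p-1}}\longrightarrow\cdots\longrightarrow k
\]
is $F$-null, and $\edim(A/\bs x^u)=n$. By \ref{ch:null}, Theorem~\ref{th:criterion} applies over $A/\bs x^u$, and shows that $M/\bs x^uM$ is free over $B/\bs x^uB$. Since $A/\bs x^u\to k$ is $F$-null, Lemma~\ref{le:ascent} implies that $M$ is free over $B$.
\end{proof}

The next example shows that the hypotheses of Theorem~\ref{th:main} do not force the fiber to be a complete intersection.

\begin{example}
\label{ex:model}
Let $k$ be a field of characteristic $\ell$, set $Q\colonequals k[\![y_1,\dots,y_m]\!]$, and let $\bs f=f_1,\dots,f_n$ generate an $\fm_Q$-primary ideal, with $n>m$. The assignment $x_i\mapsto f_i$ makes $Q$ a finite module over $P\colonequals k[\![x_1,\dots,x_n]\!]$, of projective dimension $p\colonequals n-m$. Its minimal free resolution $G$ has a derived action of $Q$. For any power $N>1$ of $\ell$, set
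\[
A\colonequals P/(\bs x^N)\cong k[(\mathbb Z/N)^n]\,,\qquad B\colonequals Q/(\bs f^N)\,,\qquad F\colonequals A\otimes_PG\,.
\]
These data satisfy the hypotheses of Question~\ref{qu:main}. The fiber $B/\fm_AB=Q/(\bs f)$ can be any artinian local $k$-algebra with residue field $k$.

Here $\rank_AF_i=\dim_k\hh_i(K(\bs f;Q))$. Take $m=3$, and let $\bs f$ consist of the six quadratic monomials, so that $p=3$ and $\rank_AF_0=4$. The first Koszul homology has dimension $18-10=8$ in internal degree $3$, and dimension at least $36-15-15=6$ in internal degree $4$. Hence
\[
\rank_AF_1\ge14>12=p\cdot\rank_AF_0\,.
\]
So the formula $\rank_AF_i=\binom pi\rank_AF_0$ for minimal complexes, proved in \cite[Theorem~6.1]{BIK} for complete intersection fibers, does not extend to our setting. It also follows that $F$ is not quasi-isomorphic to the Koszul complex of three commuting endomorphisms of $F_0$. This gives a negative answer to the question posed near the end of \cite[Section~6]{BIK}.
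\end{example}

\section{A single auxiliary level}
\label{se:patching}

We now state Theorem~\ref{th:main} in the form in which it replaces patching. Let $\mcO$ be a complete discrete valuation ring of residue characteristic $\ell$, let $R$ be a complete local $\mcO$-algebra, and let $H$ be a nonzero $R$-module. Fix integers $n\ge p\ge1$, and let $q$ be the least power of $\ell$ greater than $p$.

\begin{corollary}
\label{co:patching}
Suppose that the following data exist:
\begin{enumerate}[\quad\rm(i)]
\item A product $\Delta$ of $n$ nontrivial cyclic $\ell$-groups, each of order at least $q^{2p}$ if $p\ge2$.
\item An $\mcO[\Delta]$-algebra $B$ that is, as an $\mcO$-algebra, a quotient of $\mcO[\![y_1,\dots,y_{n-p}]\!]$.
\item A complex $F$ of finite free $\mcO[\Delta]$-modules in degrees $0,\dots,p$, with a derived action of $B$.
\item Compatible isomorphisms $\mcO\otimes_{\mcO[\Delta]}B\cong R$ and $\mcO\otimes_{\mcO[\Delta]}\hh_0(F)\cong H$.
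\end{enumerate}
Then $H$ is free over $R$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, the $B$-module $\hh_0(F)$ is free. Apply $\mcO\otimes_{\mcO[\Delta]}-$.
\end{proof}

In the setting of \cite{CG,KT}, and subject to the conjectures on Galois representations assumed there, such data come from a set of $n$ Taylor--Wiles primes. In defect one it is then enough to have one set of primes with norms congruent to $1$ modulo $\ell$. In defect $p<\ell$ it is enough to have one set with norms congruent to $1$ modulo $\ell^{2p}$, whatever the size of the Selmer group. The conclusion is the one that patching gives; what the corollary removes is the need for infinitely many levels.

\appendix

\section{Frobenius and Koszul complexes}
\label{se:appendix}

Here we prove the factorization used in Corollary~\ref{co:defect-one} and Lemma~\ref{le:layers}. It is known that the Frobenius map of a simplicial commutative ring kills its higher homotopy groups; see \cite[Section~11]{BS}. The proposition below is modelled on the quantitative form of this fact due to Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz \cite[Theorem~2.1]{BILMP}, which concerns the Koszul complex on generators of the maximal ideal.

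\begin{proposition}
\label{pr:frobenius}
Let $B$ be an artinian local ring of prime characteristic $\ell$, and let $\bs z=z_1,\dots,z_n$ be elements of $\fm_B$. Let $p$ be an integer with $1\le p\le n-\edim B$, and let $q$ be a power of $\ell$ with $q>p$. Then the transition map
\[
K(\bs z^q;B)\longrightarrow K(\bs z;B)
\]
factors up to homotopy through a complex of free $B$-modules in degrees $0,\dots,n-p$.
\end{proposition}

We identify simplicial modules with non-negative complexes by the Dold--Kan correspondence. The proof uses the following consequence of Quillen's d\'ecalage formula $\mathrm L\Sym^q(\Sigma X)\simeq\Sigma^q\,\mathrm L\Lambda^q(X)$; see \cite[Chapitre~I, Proposition~4.3.2.1]{Il}.

\begin{chunk}
\label{ch:decalage}
If $L$ is the simplicial module attached to a complex of free modules in degrees $\ge1$, then the degreewise symmetric power satisfies $\pi_i(\Sym^qL)=0$ for $i<q$.
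\end{chunk}

\begin{proof}[Proof of Proposition~\ref{pr:frobenius}]
Set $m\colonequals n-p$. As $\edim B\le m$, we can write $B=Q/\fb$, where $Q$ is a power series ring in $m$ variables over a field. The ideal $\fb$ is $\fm_Q$-primary. By prime avoidance for cosets, we can therefore lift $\bs z$ to a sequence $\bs f$ in $Q$ whose first $m$ members form a system of parameters. Depth sensitivity then gives
\begin{equation}
\label{eq:amplitude}
\hh_i(K(\bs f;Q))=0\qquad\text{for }i>p\,.
\end{equation}
It suffices to factor $K(\bs f^q;Q)\to K(\bs f;Q)$, in $\dcat Q$, through a complex of free modules in degrees $0,\dots,m$. Indeed, such a factorization holds up to homotopy, and can be tensored with $B$.

We first describe this map simplicially. Let $S\colonequals\mathbb F_\ell[t_1,\dots,t_n]$ act on $Q$ by $t_i\mapsto f_i$. Choose a simplicial resolution $S_\bullet$ of $\mathbb F_\ell=S/(\bs t)$ by polynomial $S$-algebras, and set $R\colonequals Q\otimes_SS_\bullet$. Write $\phi^*$ for base change along the $q$th power map of $S$, or of $Q$. Since that map is flat on $S$, the relative Frobenius $\phi^*S_\bullet\to S_\bullet$ is a map of projective resolutions over $S$ that lifts the surjection $S/(\bs t^q)\to S/(\bs t)$. So is the transition map $K(\bs t^q;S)\to K(\bs t;S)$, and hence the two agree up to homotopy equivalence. After tensoring with $Q$, the map $K(\bs f^q;Q)\to K(\bs f;Q)$ is thus identified in $\dcat Q$ with
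\[
\theta\colon\phi^*R\longrightarrow R\,,\qquad a\otimes r\longmapsto ar^q\,.
\]

The kernel $I$ of the surjection $R\to\pi_0R$ satisfies $\pi_0I=0$. So there is a weak equivalence $L\to I$, where $L$ is attached to a complex of free $Q$-modules in degrees $\ge1$. The restriction of $\theta$ to $\phi^*L$ is the composite
\[
\phi^*L\longrightarrow\Sym_Q^qL\longrightarrow R\,,
\]
where the first map is $a\otimes v\mapsto av^q$ and the second is induced by multiplication in $R$. By \ref{ch:decalage}, the middle term has homology only in degrees $\ge q$. By \eqref{eq:amplitude}, the complex $R$ has homology only in degrees $\le p<q$. The second map is therefore zero in $\dcat Q$.

Let $T$ be the minimal free resolution of the $Q$-module $\pi_0R=Q/(\bs f)$. Since $L$ and $R$ are degreewise free, there is an exact triangle
\[
\phi^*L\longrightarrow\phi^*R\longrightarrow\phi^*T\longrightarrow
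\]
in $\dcat Q$. We have shown that $\theta$ vanishes on its first term, so $\theta$ factors through $\phi^*T$. As $Q$ is regular of dimension $m$, this is a complex of free modules in degrees $0,\dots,m$.
\end{proof}

\begin{corollary}
\label{co:socle}
Let $B$ be a local ring of prime characteristic $\ell$. If $z_1,\dots,z_n$ are in $\fm_B$ and $n>\edim B$, then
\[
(z_1\cdots z_n)^{\ell-1}\in(z_1^\ell,\dots,z_n^\ell)\,.
\]
\end{corollary}

\begin{proof}
By Krull's intersection theorem we may assume that $B$ is artinian. Apply Proposition~\ref{pr:frobenius} with $p=1$ and $q=\ell$. The transition map is then homotopic to a map that is zero in degree $n$. Its component in degree $n$ is multiplication by $(z_1\cdots z_n)^{\ell-1}$, so this multiplication factors through the top differential of $K(\bs z^\ell;B)$. The entries of that differential are $\pm z_i^\ell$.
\end{proof}

\end{document}
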